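\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathsf P}}
\newcommand{\EE}{{\mathsf E}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{On the Liouville Theorem for the Balanced Generalized Pantograph Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bogachev, Derfel, Molchanov and Ockendon proved that the balanced
pantograph equation
$-a_2y''(x)+a_1y'(x)+y(x)=\int_0^\infty y(\alpha x)\,\mu(\rd\alpha)$
has a nonconstant bounded solution exactly when
$K:=\int_0^\infty\ln\alpha\,\mu(\rd\alpha)$ is positive. Their proof
of the Liouville theorem for $K\le0$, like its later discrete-time
version, stops a martingale at a first-passage time and depends on the
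oscillation theorem for centered random walks. We give a short proof
that needs only calculus. The modulus of continuity of a bounded
solution satisfies
$\omega(h)\le\int_0^\infty\omega(\alpha h)\,\mu(\rd\alpha)$, and a
single integration with respect to $\rd h/h$ shows that $\omega=0$.
The equation is never iterated, and the critical case $K=0$ costs no
more than the case $K<0$. A proof of the existence theorem for $K>0$
is included for completeness.
\end{abstract}

\section{Introduction}\label{sec:intro}

The functional-differential equation
$$
y'(x)=a\,y(qx)+b\,y(x)
$$
is called the \emph{pantograph equation}, after the device that feeds
an electric train, whose motion was modeled by Ockendon and Tayler
\cite{OT}. Kato and McLeod \cite{KM} worked out the asymptotics of its
solutions, and Kato \cite{K} asked when equations with several
rescaled arguments, some advanced and some delayed, have bounded
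solutions.

We are concerned with this question for the equation
\begin{equation}\label{eq:main}
-a_2y''(x)+a_1y'(x)+y(x)=\int_0^\infty y(\alpha x)\,\mu(\rd\alpha),
\qquad x\in\RR.
\end{equation}
Here the constants $a_1,a_2\ge0$ are not both zero, and $\mu$ is a
probability measure on $(0,\infty)$.\footnote{Solutions are classical:
twice differentiable if $a_2>0$, and once if $a_2=0$.} The equation is
thus \emph{balanced}, in the sense that constants solve it. We regard
$\alpha$ as a random variable with law $\mu$, write the right-hand
side of Eq.~(\ref{eq:main}) as $\EE[y(\alpha x)]$, and put
$$
K:=\EE[\ln\alpha].
$$
For first-order equations, Derfel \cite{Der} found that nonconstant
bounded solutions exist if $K>0$ and do not exist if $K<0$. The
critical case $K=0$ was settled by Bogachev, Derfel, Molchanov and
Ockendon \cite{BDMO}. Their main result is the following Liouville
theorem, and the purpose of this paper is to give a simpler proof
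of~it.

\begin{theorem}\label{th1}
Let $0<\EE|\ln\alpha|<\infty$ and $K\le0$. Then every bounded solution
of Eq.~(\ref{eq:main}) is constant on $\RR$.
\end{theorem}

In Ref.\ \cite{BDMO}, solutions are treated as harmonic functions of a
diffusion with jumps. The simplest earlier proof known to us is that
of Bogachev, Derfel and Molchanov
\cite[Theorems 3.1 and~3.8]{BDM}. Following Ref.\ \cite{Der}, they
pass to the ``archetypal'' equation
\begin{equation}\label{eq:arch}
y(x)=\EE[y(\alpha(x-\beta))]
\end{equation}
with a suitable random shift $\beta$, and check that $y$ is uniformly
continuous. This lets them work with a Markov chain instead of a
diffusion. From there, both proofs run the same way. The solution,
evaluated along the process, is a martingale, which is stopped when
the random walk $\ln\alpha_1+\dots+\ln\alpha_n$ first falls below a
remote level. One has to know that this moment arrives. For $K<0$ this
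comes from the strong law of large numbers, and for $K=0$ from the
theorem that a nondegenerate centered random walk oscillates between
$-\infty$ and $+\infty$ (see Chung and Fuchs \cite{CF}).

We keep the elementary passage to Eq.~(\ref{eq:arch}), which also
yields uniform continuity, and replace everything after it by one
inequality. If $\omega$ is the modulus of continuity of a bounded
solution $y$ and $M:=\sup_{x,z}|y(x)-y(z)|$, then, whatever the sign
of $K$,
\begin{equation}\label{eq:key}
\EE\int_0^\infty\bigl(\omega(\alpha h)-\omega(h)\bigr)^2\,
\frac{\rd h}{h}\le KM^2.
\end{equation}
For $K\le0$, the monotone function $\omega$ must therefore be
invariant under a nontrivial dilation, and this forces it to vanish.
To prove (\ref{eq:key}), one expands the square and evaluates a
Frullani integral. No random process, martingale, stopping time or
limit theorem of probability is involved, and the deepest tool is
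Fubini's theorem.

The individual devices are old. Mean square increments of a bounded
harmonic function appear in proofs of the Choquet--Deny theorem (see,
e.g., Raugi \cite{R}). Integration in the logarithmic variable is
familiar from work on critical stochastic fixed-point equations (see,
e.g., Buraczewski and Kolesko \cite{BK}). What we believe to be new is
their application to $\omega$. Unlike $y$, this function is
automatically monotone, which makes the integral absolutely convergent
and explicitly computable.

The condition $K\le0$ is sharp, by the second theorem of Ref.\
\cite{BDMO}. To state it, take a standard Brownian motion $B_t$, the
arrival times $\sigma_1<\sigma_2<\cdots$ of a Poisson process of
rate~$1$, and random variables $\alpha_1,\alpha_2,\dots$ with law
$\mu$, the two processes and the $\alpha_n$ being mutually
independent. Let $X_t$ start at $x$, be multiplied by $\alpha_n$ at
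time $\sigma_n$, and between these times have the same increments as
$W_t:=\sqrt{2a_2}\,B_t-a_1t$.\footnote{The general jump rate allowed
in Ref.\ \cite{BDMO} amounts to a linear change of time.}

\begin{theorem}\label{th2}
If $K>0$, then the escape probability
$$
f_\infty(x):=\PP\{X_t\to+\infty\mid X_0=x\}
$$
solves Eq.~(\ref{eq:main}), with $f_\infty(-\infty)=0$ and
$f_\infty(+\infty)=1$.
\end{theorem}

We claim no novelty for our proof of Theorem \ref{th2}, which follows
Refs.\ \cite{BDM2,BDMO,Der}. It plays no part in the proof of
Theorem~\ref{th1}.

Section \ref{sec:int} derives Eq.~(\ref{eq:arch}), and Section
\ref{sec:mod} records two properties of the modulus of continuity. The
theorems are proved in Section~\ref{sec:proof}.

\section{Integral form of the equation}\label{sec:int}

The polynomial $z^2-a_1z-a_2$ has real roots $c_1>0\ge c_2$. With
$D:=\rd/\rd x$, we have
$$
L:=-a_2D^2+a_1D+1=(1+c_2D)(1+c_1D).
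$$
Put $\beta:=c_1\theta_1+c_2\theta_2$, where $\theta_1,\theta_2$ have
density $\re^{-s}$ on $(0,\infty)$ and $\theta_1,\theta_2,\alpha$ are
independent. The next statement is the usual variation of constants
formula.

\begin{proposition}\label{pr1}
If $g$ is bounded and continuous, then $u(x):=\EE[g(x-\beta)]$ is the
only solution of $Lu=g$ that is bounded on $\RR$. Its derivative is
also bounded.
\end{proposition}

\begin{proof}
Set $R_cg(x):=\int_0^\infty g(x-cs)\,\re^{-s}\,\rd s$, so that
$u=R_{c_1}R_{c_2}g$. We have $R_0g=g$, while for $c\ne0$
$$
R_cg(x)=\re^{-x/c}\int_{-\infty}^{x/c}g(ct)\,\re^{t}\,\rd t.
$$
In either case $R_cg$ is bounded and continuous, and $(1+cD)R_cg=g$.
Hence $u+c_1u'=R_{c_2}g$, which shows that $u'$ is bounded and that
$Lu=g$. Two solutions differ by a linear combination of the functions
$\re^{-x/c_j}$ with $c_j\ne0$, and such a combination is bounded on
$\RR$ only if it is zero.
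\end{proof}

Let $y$ be bounded and continuous, and apply Proposition \ref{pr1} to
the bounded continuous function $g(x)=\EE[y(\alpha x)]$. We see that
\emph{$y$ solves Eq.~(\ref{eq:main}) if and only if it solves
Eq.~(\ref{eq:arch}), and then $y'$ is bounded}.

\section{Modulus of continuity}\label{sec:mod}

Let $y$ be a bounded solution of Eq.~(\ref{eq:main}), and define
$$
\omega(h):=\sup_{|x-z|\le h}|y(x)-y(z)|,\qquad h>0.
$$
This function is nonnegative and nondecreasing. It tends to $0$ as
$h\to0$, because $y'$ is bounded, and to
$M=\sup_{x,z}|y(x)-y(z)|<\infty$ as $h\to\infty$.

\begin{proposition}\label{pr2}
The function $\omega$ satisfies
\begin{gather}
\label{eq:sub}
\omega(h)\le\EE[\omega(\alpha h)]\qquad(h>0),\\
\label{eq:Fr}
\int_0^\infty\bigl(\omega(ah)^2-\omega(h)^2\bigr)\,\frac{\rd h}{h}
=M^2\ln a\qquad(a>0).
\end{gather}
\end{proposition}

\begin{proof}
If $|x-z|\le h$, then Eq.~(\ref{eq:arch}) gives
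$$
|y(x)-y(z)|\le\EE\bigl|y(\alpha(x-\beta))-y(\alpha(z-\beta))\bigr|
\le\EE[\omega(\alpha h)],
$$
which proves (\ref{eq:sub}). Formula (\ref{eq:Fr}) is Frullani's
integral. Its integrand does not change sign, since $\omega$ is
monotone, and the integral over $[\varepsilon,N]$ equals
$$
\int_N^{aN}\omega(h)^2\,\frac{\rd h}{h}
-\int_\varepsilon^{a\varepsilon}\omega(h)^2\,\frac{\rd h}{h}.
$$
The first term tends to $M^2\ln a$ as $N\to\infty$, and the second
tends to $0$ as $\varepsilon\to0$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By (\ref{eq:sub}),
\begin{align*}
\EE\bigl[(\omega(\alpha h)-\omega(h))^2\bigr]
&=\EE[\omega(\alpha h)^2]-2\,\omega(h)\,\EE[\omega(\alpha h)]+\omega(h)^2\\
&\le\EE\bigl[\omega(\alpha h)^2-\omega(h)^2\bigr].
\end{align*}
Integrate this with respect to $\rd h/h$. Fubini's theorem applies on
the left by positivity. It applies on the right because the integrand
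in (\ref{eq:Fr}) has constant sign for each $a$, so that the double
integral of its absolute value is $M^2\,\EE|\ln\alpha|<\infty$. By
(\ref{eq:Fr}), we obtain inequality (\ref{eq:key}):
$$
\EE\int_0^\infty\bigl(\omega(\alpha h)-\omega(h)\bigr)^2\,
\frac{\rd h}{h}\le KM^2.
$$
As $K\le0$, the inner integral vanishes for $\mu$-almost every
$\alpha$. Since $\PP\{\alpha\ne1\}>0$, there is a number $a\ne1$ such
that $\omega(ah)=\omega(h)$ for almost all $h$. For this $a$,
Eq.~(\ref{eq:Fr}) reads $0=M^2\ln a$. Hence $M=0$, and $y$ is
constant.
\end{proof}

\begin{remark}
From Section \ref{sec:mod} on, we used only that $y$ is a bounded,
uniformly continuous solution of Eq.~(\ref{eq:arch}). With
$\omega(|\alpha|h)$ in place of $\omega(\alpha h)$, the same lines
show that such a solution is constant for any real random pair
$(\alpha,\beta)$ with $0<\EE\bigl|\ln|\alpha|\bigr|<\infty$ and
$\EE[\ln|\alpha|]\le0$. So they also prove the general critical-case
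theorem of Ref.\ \cite[Theorem~1.2]{BDM}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th2}]
Put $\sigma_0:=0$, $A_0:=1$ and, for $n\ge1$,
$$
A_n:=\alpha_1\cdots\alpha_n,\qquad
\beta_n:=W_{\sigma_{n-1}}-W_{\sigma_n},\qquad
m_n:=\max_{\sigma_{n-1}\le t\le\sigma_n}|W_t-W_{\sigma_{n-1}}|.
$$
The pairs $(\beta_n,m_n)$ are identically distributed, and independent
of one another and of the $\alpha_k$. Each $\beta_n$ has the law of
$\beta$, because for $s\in\RR$
$$
\EE[\re^{\ri s\beta_1}]
=\int_0^\infty\re^{(\ri a_1s-a_2s^2)t}\,\re^{-t}\,\rd t
=\frac{1}{(1-\ri c_1s)(1-\ri c_2s)}=\EE[\re^{\ri s\beta}].
$$
Brownian scaling gives $\EE[m_1]<\infty$, so $\sum m_n/n^2<\infty$
almost surely (a.s.). By the strong law of large numbers,
$n^{-1}\ln A_n\to K>0$ a.s. Consequently $\sum m_n/A_{n-1}<\infty$
a.s., and since $|\beta_n|\le m_n$, the series
$$
\eta:=\sum_{n=1}^\infty\frac{\beta_n}{A_{n-1}}
$$
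converges a.s. The recursion
$X_{\sigma_n}=\alpha_n(X_{\sigma_{n-1}}-\beta_n)$ yields
$$
\biggl|\frac{X_t}{A_n}-x+\sum_{k=1}^n\frac{\beta_k}{A_{k-1}}\biggr|
\le\frac{m_{n+1}}{A_n},\qquad\sigma_n\le t<\sigma_{n+1}.
$$
Thus, a.s., $X_t\to+\infty$ if $\eta<x$ and $X_t\to-\infty$ if
$\eta>x$.

Splitting off the first term of the series, write
$\eta=\beta_1+\tilde\eta/\alpha_1$, where $\tilde\eta$ has the law of
$\eta$ and $\beta_1,\alpha_1,\tilde\eta$ are independent. Since
$\beta_1$ has a density, $\eta$ has no atoms. Therefore
$f_\infty(x)=\PP\{\eta\le x\}$, which is a continuous function with
the required limits. Finally,
$$
f_\infty(x)=\PP\{\tilde\eta\le\alpha_1(x-\beta_1)\}
=\EE[f_\infty(\alpha(x-\beta))].
$$
This is Eq.~(\ref{eq:arch}), so $f_\infty$ solves Eq.~(\ref{eq:main})
by Section~\ref{sec:int}.
\end{proof}

\end{document}
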